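# The detection boundary for trend specification under long memory of unknown strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how small a departure from a parametric trend can be detected when the errors form a long-memory linear process whose memory exponent, scale, short-run dynamics and innovation law are unknown. We find the minimax separation rate for every stationary long-memory exponent. There are three phases. In the first, we obtain the exact asymptotic power, and not knowing the noise costs nothing. In the second, an entire Sobolev ball of alternatives is detected at the parametric rate. In the third, trend and memory are confounded, and there is a sharp threshold between trivial and full power. We construct one test that also adapts to unknown smoothness in all three phases. Finally, for linear models, we find the null distribution left open by Gao, Wang and Yin (2013).

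## 1. Introduction

We observe
$$Y_t=m(t/n)+e_t,\qquad t=1,\dots,n,$$
and wish to test whether the trend $m$ belongs to a parametric model $\mathcal M$. The spectral density of the errors behaves like $c|\lambda|^{\alpha-1}$ near zero, with $c$ and $\alpha\in(0,1]$ unknown. The difficulty is that a misspecified trend and long memory both put energy at low frequencies.

**Previous results.**

- Gao, Wang and Yin [6] proposed a kernel test for this problem. Assuming given rates for the estimators of the trend and memory parameters, they obtained a normal null limit for $1/2<\alpha<1$, and consistency along a fixed direction of departure. They left the null limit for $\alpha\le1/2$ open. Other lack-of-fit tests under long memory appear in [9, 14]. These works do not address minimax optimality.
- In Gaussian white noise, the separation rate is due to Ingster (see [13]) and the exact constant to Ermakov [4]. The price of adaptation is due to Spokoiny [21], with exact constants in [13]. Parametric regression with independent errors is treated in [8, 11].
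- For heteroscedastic Gaussian models with *known* variances, see [5, 12, 15]. Schmidt-Hieber [20] reduced regression in fractional Gaussian noise with *known* parameters to such a model. For that noise and a simple null, these results lead to the rates in the last three rows of the table below.
- Marteau and Sapatinas [17] showed, in a sequence model, that testing is as hard as estimation if the dependence is unrestricted.

**What is new.** To our knowledge, no minimax result was available for testing a trend when the long-memory noise is unknown. We solve this problem for composite, possibly nonlinear, null models and non-Gaussian linear errors. We determine exactly when the known-noise rates can be attained. When they cannot, we find the new rate and its sharp constant.

## 2. Setting and results

### The noise

Fix $\beta,K>0$, $K_4\ge3$ and $T=[c_-,c_+]\times[\alpha_-,1]$, with $c_-,\alpha_->0$. For $\tau=(c,\alpha)\in T$ put $f_\tau(\lambda)=c|\lambda|^{\alpha-1}$.

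Let $\mathcal E(\tau)$ consist of the processes $e_t=\sum_{k\in\mathbb Z}\psi_k\eta_{t-k}$ with the following properties. The $\eta_k$ are independent, with mean 0, variance 1 and fourth moment at most $K_4$. The spectral density $f=|\sum\psi_ke^{ik\lambda}|^2$ satisfies
$$|f(\lambda)-f_\tau(\lambda)|\le K|\lambda|^\beta f_\tau(\lambda),\qquad 0<|\lambda|\le\pi. \tag{1}$$
This is the usual semiparametric spectral class [7]. Long-memory ARFIMA processes and fractional Gaussian noise satisfy (1) with $\beta=2$ and suitable $K$.

### The hypotheses

Write $\|\cdot\|$ for the norm of $L^2[0,1]$. The null model is any nonempty set $\mathcal M$ of absolutely continuous functions such that
$$\|w'\|\le C_{\mathcal M}\|w\|\qquad\text{for all }w\in\mathcal M-\mathcal M. \tag{2}$$
Every finite-dimensional subspace of $H^1$ qualifies. So does $\{m_\theta\}$, for $\theta$ in a compact convex subset of Euclidean space, if $\theta\mapsto m_\theta\in H^1$ is $C^1$ and injective with injective derivative.

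Fix an integer $p\ge1$, and let $\mathcal P$ be the polynomials of degree at most $p$. For a 1-periodic $g$ with Fourier coefficients $g_j$, put $|g|_s^2=\sum_{j\ne0}|2\pi j|^{2s}|g_j|^2$. For $1/2<s\le p$ let
$$\mathcal S(s,R)=\{q+g:\ q\in\mathcal P,\ |g|_s\le R\}.$$
For integer $s$, this contains the nonperiodic Sobolev ball $\{\|\Delta^{(s)}\|\le R\}$. The alternative is
$$\mathcal H(\rho)=\big\{m=m_0+\Delta:\ m_0\in\mathcal M,\ \Delta\in\mathcal S(s,R),\ \operatorname{dist}(m,\mathcal M)\ge\max(\rho,\|\Delta\|/2)\big\}.$$
Thus smoothness is imposed on the departure from a near-best parametric fit.

Fix $\gamma\in(0,1/2)$ and put $z_\gamma=\Phi^{-1}(1-\gamma)$. A sequence of tests is **valid** if
$$\limsup_n\ \sup_{m\in\mathcal M,\ \tau\in T,\ e\in\mathcal E(\tau)}P(\text{reject})\le\gamma .$$
For given $(\tau,s,R)$, its guaranteed power is
$$\operatorname{Pow}_n(\rho)=\inf_{m\in\mathcal H(\rho),\ e\in\mathcal E(\tau)}P(\text{reject}).$$
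Our tests may use $p$ and the constants $\beta,K,K_4,T$ that define the null hypothesis. None of them uses $\tau$, $f$ or the innovation law.

### Rates

Define
$$\beta^*=\frac{\alpha}{4s-1}\quad(\alpha\ge\tfrac12),\qquad \beta^*=\frac{\alpha^2}{2s-\alpha}\quad(\alpha\le\tfrac12),$$
and define $r_n$ as follows.

| Region | $r_n^2$ |
|---|---|
| $\beta<\beta^*$ | $n^{-2s(\alpha+\beta)/(2s+\alpha+\beta)}$ |
| $\beta\ge\beta^*,\ \alpha>1/2$ | $n^{-4s\alpha/(4s+2\alpha-1)}$ |
| $\beta\ge\beta^*,\ \alpha=1/2$ | $n^{-1/2}\sqrt{\log n}$ |
| $\beta\ge\beta^*,\ \alpha<1/2$ | $n^{-\alpha}$ |

**Theorem 1 (minimax rate).** For each $s$ there is a valid test with the following property. For every $\tau$, $R$ and $\epsilon>0$ there is a $C$ such that $\liminf\operatorname{Pow}_n(Cr_n)\ge1-\epsilon$. Conversely, for $C$ large enough, every valid test has $\limsup\operatorname{Pow}_n(r_n/C)\le\gamma+\epsilon$.

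The last row is the rate for testing a single mean parameter. Since $\beta^*<1$, the first row does not arise for the class with $\beta=2$. As $\beta\downarrow0$, the exponent in the first row tends to that of the estimation rate $n^{-2s\alpha/(2s+\alpha)}$; see [10] for $s=2$.

### Exact constants

For $z>0$ and $\alpha>1/2$, put $k=2\alpha-1$ and
$$W_n(z)=\left(\frac{\pi(k+2s)(k+4s)R^4n^{2\alpha}}{k\,c^2z^2}\right)^{1/(k+4s)},\qquad \rho_n(z)^2=\frac{k+4s}{k}R^2W_n(z)^{-2s}. \tag{3}$$
For $\alpha=1/2$ put $\rho_n(z)^2=zc\sqrt{\log n/(2\pi sn)}$.

Call a function $v\ge0$ on $(0,\infty)$ *admissible* if, for some $l(u)=l_0+l_1\log u$,
$$|v(u)-l(u)|\le u^\beta\ \text{ a.e.},\qquad \int_0^\infty v(u)u^{2s+\alpha-1}du\le1 .$$
Define
$$\Lambda=\sup_{v\text{ admissible}}\int_0^\infty v(u)u^{\alpha-1}du,\qquad W_*=\Big(\frac{\pi R^2n^{\alpha+\beta}}{2Kc}\Big)^{1/(2s+\alpha+\beta)},\qquad \rho_*^2=\Lambda R^2W_*^{-2s}.$$
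Taking $l=0$ shows that $\Lambda>0$. The constraints on $[1,2]$ bound $l_0$ and $l_1$, so $\Lambda<\infty$.

**Theorem 2 (exact asymptotics).**

(a) Given $s,R,z$, there is a valid test such that, for every $\tau$ with $\alpha\ge1/2$ and $\beta>\beta^*$,
$$\operatorname{Pow}_n(\rho_n(z))\to\Phi(z-z_\gamma).$$
No valid test has a larger limit superior, even if the noise is known to be Gaussian with spectral density $f_\tau$.

(b) Let $\beta<\beta^*$, let $\tau$ be interior to $T$, and let $0<\epsilon<1$. Every valid test has $\limsup\operatorname{Pow}_n((1-\epsilon)\rho_*)\le\gamma$. The test of Theorem 3 has $\operatorname{Pow}_n((1+\epsilon)\rho_*)\to1$.

**Theorem 3 (adaptation).** There is one valid test, depending on none of $\tau,s,R$, with the following properties for every $0<\epsilon<1$.

(i) If $\beta<\beta^*$, then $\operatorname{Pow}_n((1+\epsilon)\rho_*)\to1$.

(ii) If $\beta\ge\beta^*$ and $\alpha\le1/2$, then $\liminf\operatorname{Pow}_n(Cr_n)\ge1-\epsilon$ for some $C$.

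(iii) Let $\alpha>1/2$, and let $S\subset(1/2,p]$ be a nondegenerate compact interval on which $\beta>\beta^*$. With $z_n=\sqrt{2\log\log n}$,
$$\inf_{s\in S}\operatorname{Pow}_n\big(\rho_n((1+\epsilon)z_n)\big)\to1 .$$
If $1+\epsilon$ is replaced by $1-\epsilon$, the limit superior is at most $\gamma$ for every valid test.

We obtain rates but not exact constants when $\beta=\beta^*$, and when $\alpha<1/2$ with $\beta>\beta^*$. Random designs are not treated.

## 3. Spectral estimates

We identify a function with its vector of values at the points $t/n$, and put $\langle x,y\rangle_n=n^{-1}\sum x_t\bar y_t$. Let $\lambda_j=2\pi j/n$ and $\phi_j=(e^{it\lambda_j})_{t\le n}$. Let $P_J$ be the projection onto the span of $\{\phi_j:|j|\le J\}$.

For even integrable $h$, let $\Gamma_h$ be the matrix with entries
$$\frac1{2\pi n}\int_{-\pi}^\pi h(\lambda)e^{i(t-t')\lambda}d\lambda .$$
It is monotone in $h$, with $\|\Gamma_h\|\le\|h\|_\infty/n$ and $\operatorname{tr}\Gamma_h=(2\pi)^{-1}\int h$. Also
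$$\operatorname{Var}\langle e,y\rangle_n=\langle y,\Gamma_fy\rangle_n,\qquad E\langle e,He\rangle_n=\operatorname{tr}(H\Gamma_f).$$
Write $G_a=\Gamma_{|\lambda|^{a-1}}$. We use that $-X_2\le X_1\le X_2$ implies $\|X_1\|_F\le\|X_2\|_F$, where $\|\cdot\|_F$ is the Frobenius norm.

The stochastic error and the spectral uncertainty up to frequency $J$ are measured by
$$\sigma_J(\alpha)=n^{-\alpha}\Big(\sum_{j=1}^Jj^{2\alpha-2}\Big)^{1/2},\qquad b_J(\alpha)=(J/n)^{\alpha+\beta}+n^{-1}.$$
We omit the argument when it is the true $\alpha$. For integers $L\ge1$,
$$\sigma_J\ge n^{-\alpha}\max(1,J^{\alpha-1/2}),\qquad \sigma_{LJ}\le CL^{\alpha/2}\sigma_J. \tag{4}$$
The second inequality follows by summing in blocks of length $J$.

Constants $C$ and $\delta'>0$ may change from line to line. In Sections 3 and 4 they are uniform over $\tau\in T$ and $e\in\mathcal E(\tau)$.

**Lemma 1.** Let $N_a$ be diagonal in the basis $(\phi_j)$, with entries $\nu_{j,a}=n^{-a}\max(1,2\pi|j|)^{a-1}$. For $|j|,J\le n/4$, the following hold locally uniformly in $a$.

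(i) For $a>0$, $\|G_a\|\le Cn^{-\min(a,1)}$.

(ii) For $0<a<2$,
$$|\langle\phi_j,G_a\phi_j\rangle_n-\nu_{j,a}|\le C\nu_{j,a}\frac{\log(2+|j|)}{1+|j|},\qquad\text{so}\quad \operatorname{tr}(P_JG_a)\le C(J/n)^a .$$
For $a\ge3/2$ and $\log^2n\le J\le n/\log n$, we have $\operatorname{tr}(P_JG_a)\le C\{(J/n)^a+n^{-1}\}$.

(iii) For $0<a\le1$, $\|(G_a-N_a)P_J\|_F^2\le Cn^{-2a}\sum_{j=1}^Jj^{2a-3}$.

*Proof.* (i) For $a\ge1$ the symbol is bounded. For $a\le1$ write $|\lambda|^{a-1}=h_0+h_1$, with $h_0=\max(|\lambda|,1/n)^{a-1}$. Then $\|\Gamma_{h_0}\|\le n^{-a}$, while $h_1\ge0$ and $\operatorname{tr}\Gamma_{h_1}\le Cn^{-a}$.

(ii) The Fejér probability density satisfies $F_n(\lambda)\le Cn/(1+n^2\lambda^2)$ for $|\lambda|\le3\pi/2$. We have
$$\langle\phi_j,\Gamma_h\phi_j\rangle_n=\frac1n\int hF_n(\cdot-\lambda_j),\qquad \|\Gamma_h\phi_j\|_n^2\le\frac1{n^2}\int h^2F_n(\cdot-\lambda_j), \tag{5}$$
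the second by Bessel's inequality. The case $j=0$ is immediate. For $\omega=2\pi|j|>0$, the error is at most
$$Cn^{-a}\int_{\mathbb R}\frac{||x|^{a-1}-\omega^{a-1}|}{1+(x-\omega)^2}\,dx.$$
The regions $|x|\le\omega/2$, $|x-\omega|\le\omega/2$ and the remainder contribute $O(\omega^{a-2})$, $O(\omega^{a-2}\log\omega)$ and $O(\omega^{a-2})$ to the integral.

For $a\ge3/2$, use $|\lambda|^{a-1}\le C|\lambda_j|^{a-1}+C|\lambda-\lambda_j|^{a-1}$. This bounds the trace by $C(J/n)^a+CJn^{-\min(a,2)}\log n$, which suffices.

(iii) We have $\|\Gamma_{h_1}\|_F\le Cn^{-a}$. Apply the inequality in (5) to $h=h_0-h_0(\lambda_j)$. The same three regions give
$$\|(\Gamma_{h_0}-N_a)\phi_j\|_n^2\le Cn^{-2a}j^{-2}\sum_{i=1}^{|j|}i^{2a-2}\qquad(j\ne0),$$
and the bound for $j=0$ is $Cn^{-2a}$. Sum over $j$. ∎

The next lemma is a form of the invariance principle of [18, 19].

**Lemma 2.** Let $H$ be real symmetric and $U=\langle e,He\rangle_n$. Let $\tilde U$ be the same form with Gaussian innovations. Put $\psi^k=(\psi_{t-k})_{t\le n}$ and $B_{kl}=\langle\psi^k,H\psi^l\rangle_n$. Then $B$ has the same nonzero eigenvalues as $\Gamma_f^{1/2}H\Gamma_f^{1/2}$, and $\operatorname{Var}U\le C\|B\|_F^2$. For all $x$ and $\epsilon>0$,
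$$P(U\ge x+\epsilon)\le P(\tilde U>x)+\frac C{\epsilon^2}\sum_kB_{kk}^2+\frac C{\epsilon^3}\|B\|_F^2\,\|H\|\Big(\frac{\|\Gamma_f\|}n\Big)^{1/2}.$$
The same holds with $U$ and $\tilde U$ exchanged.

*Proof.* We have $U=\sum B_{kl}\eta_k\eta_l$ and $\Gamma_f=n^{-1}\sum_k\psi^k(\psi^k)^\top$. This gives the first two claims.

Chebyshev's inequality controls the centred diagonal part of $U$ and of $\tilde U$. In the off-diagonal part, replace the $\eta_k$ by Gaussian variables one at a time. The coefficient of $\eta_k$ is $2\sum_{l\ne k}B_{kl}\eta_l$, whose third absolute moment is at most $C(B^2)_{kk}^{3/2}$. Taylor expansion of an indicator smoothed at scale $\epsilon$ gives a total error of at most $C\epsilon^{-3}\sum_k(B^2)_{kk}^{3/2}$. Finally,
$$(B^2)_{kk}=\operatorname{Var}\langle H\psi^k,e\rangle_n\le C\|H\|^2\|\Gamma_f\|/n,\qquad \sum_k(B^2)_{kk}=\|B\|_F^2.\qquad∎$$

Since $f\le Cf_\tau$, Lemmas 1 and 2 give
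$$\operatorname{Var}\langle e,He\rangle_n\le C\|H\|^2\sigma_J^2\quad\text{if }H=P_JHP_J,\qquad \operatorname{Var}\langle e,He\rangle_n\le C\|H\|^2n^{-2\alpha}\quad\text{if $H$ has bounded rank}. \tag{6}$$
The same bounds hold for $\|B\|_F^2$.

## 4. The tests

We accept the model if some trend in $\mathcal M$ and some noise parameter together explain the data. The energy in two higher frequency bands confines the noise parameter, and that parameter must then account for the energy at low frequencies. Optimizing over a confidence set for a nuisance parameter is the device of Berger and Boos [2].

Fix a small $\delta>0$, depending on $\alpha_-,\beta,p$. All cutoffs $J$ used below lie in $[n^\delta,n^{1-\delta}]$ for large $n$. Put $L_n=\lceil e^{\sqrt{\log n}}\rceil$.

**Low-frequency energy.** Given $s'\in(1/2,p]$ and $J$, let $A'$ be diagonal in $(\phi_j)$ with Ermakov's weights
$$\kappa_j=(1-|j/J|^{2s'})_+ .$$
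Define $A$ by
$$\langle y,(I-A)y\rangle_n=\min_{q\in\mathcal P}\|(I-A')^{1/2}(y-q)\|_n^2,$$
and put $Q(y)=\langle y,Ay\rangle_n$. Then $A=A'+A''\le I$, where $A''\ge0$ has rank at most $p+1$.

**Band energies.** Given an integer $1\le L\le L_n$, put $M=LJ$ and
$$S_1(y)=\|(P_{2M}-P_M)y\|_n^2,\qquad S_2(y)=\|(P_{4M}-P_{2M})y\|_n^2,$$
$$\mu_1(\tau)=\frac1\pi\int_{\lambda_M}^{2\lambda_M}f_\tau,\qquad \mu_2(\tau)=2^\alpha\mu_1(\tau).$$

Finally, put $\nu_j=c\,\nu_{j,\alpha}$ and $\varsigma_J^2=2\sum_{j\ne0}\kappa_j^2\nu_j^2$. Note that $\varsigma_J\asymp\sigma_J$.

**Lemma 3.** Let $e\in\mathcal E(\tau)$, and let $\tilde e$ be Gaussian with the same spectral density.

(i) We have $\operatorname{tr}(AG_{\alpha+\beta})\le Cb_J$ and $\operatorname{Var}Q(e)\le C\sigma_J^2$. Also $\operatorname{Var}S_i(e)\le C\sigma_M^2$ and $|ES_i(e)-\mu_i(\tau)|\le C(\sigma_M+b_M)$.

(ii) For all $x$, $P(Q(e)\ge x+\sigma_J/\log n)\le P(Q(\tilde e)>x)+Cn^{-\delta'}$. The same holds with $e$ and $\tilde e$ exchanged.

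(iii) $Q(\tilde e)$ is a weighted sum of independent $\chi_1^2$ variables, with weights in $[0,Cn^{-\alpha}]$, and
$$|\operatorname{sd}Q(\tilde e)-\varsigma_J|\le Cb_J+Cn^{-\alpha}\Big(\sum_{j=1}^Jj^{2\alpha-3}\Big)^{1/2}.$$

*Proof.* Part (i) follows from (1), (4), (6) and Lemma 1(i), (ii).

For (ii), bound the Dirichlet kernel by $C\min(n,|\lambda|^{-1})$:
$$|\langle\psi^k,\phi_j\rangle_n|\le\frac Cn\int|\lambda|^{(\alpha-1)/2}\min(n,|\lambda-\lambda_j|^{-1})\,d\lambda\le\frac{C\log n}n\Big(\frac{1+|j|}n\Big)^{(\alpha-1)/2}.$$
The last step follows by splitting the integral at $|\lambda|=(1+|j|)/n$.

Hence the numbers $\langle\psi^k,A'\psi^k\rangle_n$ are at most $Cn^{-1}(J/n)^\alpha\log^2n$, and their sum is $\operatorname{tr}(A'\Gamma_f)\le C(J/n)^\alpha$. The corresponding numbers for $A''$ are at most $C/n$, and their sum is at most $Cn^{-\alpha}$. By (4), $n^{-1-\alpha}\le\sigma_J^2J^{-1/2}$, and so
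$$\sum_kB_{kk}^2\le C\sigma_J^2\big(Jn^{-1}\log^2n+J^{-1/2}\big).$$
Now apply Lemma 2 with $\epsilon=\sigma_J/\log n$.

For (iii), the weights are the eigenvalues of $A^{1/2}\Gamma_fA^{1/2}$. The standard deviation is $\sqrt2$ times
$$\|A^{1/2}\Gamma_fA^{1/2}\|_F=\|\Gamma_f^{1/2}A\Gamma_f^{1/2}\|_F .$$
Replacing $f$ by $f_\tau$ changes this by at most $Cb_J$, by (i). Replacing $A$ by $A'$ changes it by at most $Cn^{-\alpha}$. Lemma 1(iii) then lets us replace $G_\alpha$ by $N_\alpha$. ∎

A **check** is a tuple $(s',J,L,\zeta,\gamma')$, with $1\le\zeta\le\log n$ and $0<\gamma'<1$. For $\tau'=(c',\alpha')\in T$, consider Gaussian noise with the envelope spectral density
$$f^+_{\tau'}=(1+K|\lambda|^\beta)f_{\tau'}.$$
Write the $(1-\gamma')$-quantile of $Q$ under this noise as $\operatorname{tr}(A\Gamma_{f^+_{\tau'}})+t(\tau')$. By Chebyshev's inequality,
$$t(\tau')\le C\sigma_J(\alpha')/\sqrt{\gamma'}. \tag{7}$$

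A pair $(\bar m,\tau')\in\mathcal M\times T$ **passes** the check if $y=Y-\bar m$ satisfies
$$Q(y)<\operatorname{tr}(A\Gamma_{f^+_{\tau'}})+t(\tau')+\sigma_J(\alpha')/\log n, \tag{8}$$
$$|S_i(y)-\mu_i(\tau')|<C_0\{\zeta\sigma_M(\alpha')+b_M(\alpha')\},\qquad i=1,2. \tag{9}$$
Fix $C_0$ so large that, under the null, the true pair violates (9) with probability at most $\zeta^{-2}$. This is possible by Lemma 3(i).

Since $f\le f_\tau^+$, monotonicity of eigenvalues shows that $Q(\tilde e)$ is stochastically smaller than its envelope version. By Lemma 3(ii), under the null,
$$P(\text{the true pair fails the check})\le\gamma'+\zeta^{-2}+Cn^{-\delta'}. \tag{10}$$

Each of our tests assigns to every $\tau'$ a finite list of checks. **It accepts if some pair $(\bar m,\tau')$ passes all the checks on the list of $\tau'$.** The acceptance region is open, hence measurable. The size is at most the sum of the bounds (10) over the list of the true $\tau$.

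Every list contains the *pilot check*
$$(p,\ \lceil\sqrt n\rceil,\ L_n,\ \log n,\ 1/\log n),$$
which contributes $o(1)$ to the size.

## 5. Upper bounds

Let $m=m_0+\Delta\in\mathcal H(\rho)$ with $\rho\ge n^{-1/2}$, and let $e\in\mathcal E(\tau)$. For $\bar m\in\mathcal M$ write
$$D=m-\bar m=\Delta+w,\qquad w=m_0-\bar m .$$
Then $\|D\|\ge\rho$, $\|\Delta\|\le2\|D\|$ and $\|w\|\le3\|D\|$. All estimates below are uniform in $m$, $\bar m$ and $e$, and for $s$ in compact subsets of $(1/2,p]$.

### 5.1 The basic inequality

**Lemma 4.** (i) We can write $D=q+g^\circ+w^\circ+\varrho$, where $q\in\mathcal P$, the functions $g^\circ,w^\circ$ are trigonometric polynomials of degree below $n/2$, and
$$|g^\circ|_s\le R,\qquad |w^\circ|_1\le C\|D\|,\qquad \|\varrho\|_n=o(\|D\|).$$
Moreover $\|D\|_n\sim\|D\|$. If $s'\ge s$, then
$$\langle D,(I-A)D\rangle_n^{1/2}\le R(2\pi J)^{-s}+o(\|D\|).$$

(ii) For each symmetric $H$ with $\|H\|\le1$, there is a random variable $Z_H$ with $EZ_H^2\le Cn^{-\alpha}$ such that $|\langle D,He\rangle_n|\le Z_H\|D\|$ for all $\bar m\in\mathcal M$.

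*Proof.* (i) Write $\Delta$ as a polynomial plus a periodic function of mean zero and seminorm at most $R$. Write $w$ as a linear function plus a periodic function of mean zero, whose $|\cdot|_1$ seminorm is at most $\|w'\|\le C\|D\|$. Truncate both Fourier series to $|j|<n/2$, and let $\varrho$ be the sum of the tails. Cauchy–Schwarz on each residue class modulo $n$ gives
$$\|\varrho\|_n+\|\varrho\|\le C(Rn^{-s}+\|D\|/n)=o(\|D\|).$$

We have $\|q\|\le C(\|D\|+R)$. So $F=D-\varrho$ satisfies $\|F'\|\le C(\|D\|+Rn^{(1-s)_+})$, and
$$|\|F\|_n-\|F\||\le\|F'\|/n=o(\|D\|).$$
The last claim follows from the definition of $A$, since $1-\kappa_j$ is at most both $|j/J|^{2s}$ and $|j/J|$.

(ii) Put $\xi(y)=\langle y,He\rangle_n$. By Lemma 1(i), $E\xi(y)^2\le Cn^{-\alpha}\|y\|_n^2$. This handles the fixed function $\Delta$, because $\|\Delta\|_n\sim\|\Delta\|$ by (i) with $\bar m=m_0$. For $w$, the identity $w=w(0)+\int_0^1w'(x)1_{[x,1]}\,dx$ and (2) give
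$$|\xi(w)|\le C\|w\|\Big(\xi(1)^2+\int_0^1\xi(1_{[x,1]})^2dx\Big)^{1/2}. \tag{11}$$
The last factor does not depend on $w$ and has second moment at most $Cn^{-\alpha}$. ∎

The next lemma shows that an error in the band energies is damped when extrapolated to low frequencies. Consequently the signal cannot hide by corrupting the estimate of the memory.

**Lemma 5.** Put $\mathfrak d=\sum_{i=1}^2|\mu_i(\tau)-\mu_i(\tau')|$ and $a=\frac34\min(\alpha,\alpha')$. Then
$$\operatorname{tr}(A\Gamma_{|f_\tau-f_{\tau'}|})\le C\,\mathfrak d\,L^{-a}.$$

*Proof.* With $u=|\lambda|/\lambda_M$,
$$f_\tau(\lambda)=\frac{\mu_1(\tau)}{\lambda_M}\,\frac{\pi\alpha}{2^\alpha-1}\,u^{\alpha-1}.$$
The relation $\mu_2=2^\alpha\mu_1$ gives $\mu_1(\tau)|\alpha-\alpha'|\le C\mathfrak d$. By the mean value theorem,
$$|f_\tau-f_{\tau'}|\le C\mathfrak d\,\lambda_M^{-1}\{u^{a-1}+\log(2+u)\}.$$
For $A'$, bound the logarithm by $C(u^{a-1}+u^{1/4})$ and use Lemma 1(ii). This gives $C\mathfrak d(L^{-a}+L^{-5/4})$. For $A''$, bound it by $C\log n$ and use Lemma 1(i). This gives $C\mathfrak d(M^{-a}+M^{-1}\log n)$. ∎

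Let $U_n=\{\tau'\in T:|\tau'-\tau|\le\log^{-2}n\}$.

**Proposition 6.** (i) With probability tending to one, every pair that passes the pilot check has $\tau'\in U_n$.

(ii) For $0<\epsilon<1/2$ there is an integer $L(\epsilon)$, independent of $\tau,s,R$, with the following property. Consider a check with $L\ge L(\epsilon)$ and $s'\ge s$. For large $n$, if a pair with $\tau'\in U_n$ passes it, then
$$(1-\epsilon)\rho^2+Q(e)-EQ(e)\le(1+\epsilon)R^2(2\pi J)^{-2s}+t(\tau')+\mathcal R. \tag{12}$$
Here $\mathcal R\ge0$ does not depend on the pair, and
$$E\mathcal R\le C_\epsilon\{n^{-\alpha}+b_M+(\zeta L^{-\alpha/4}+1/\log n)\sigma_J\}.$$

*Proof.* Let $Z$ be the sum of the variables $Z_H$ for $A$ and the two band projections. Put $X=\sum_i|S_i(e)-\mu_i(\tau)|$, so that $EX\le C(\sigma_M+b_M)$. For any passing pair, (9) and Lemma 4 give
$$\mathfrak d\le C\{\|D\|^2+Z^2+X+\zeta\sigma_M(\alpha')+b_M(\alpha')\}. \tag{13}$$
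Next expand $Q(D+e)=Q(D)+2\langle D,Ae\rangle_n+Q(e)$ in (8). Lemmas 3–5 give
$$\begin{aligned}(1-\tfrac\epsilon2)\|D\|^2+Q(e)-EQ(e)\le{}&(1+\epsilon)R^2(2\pi J)^{-2s}+t(\tau')+C_\epsilon Z^2+\frac{\sigma_J(\alpha')}{\log n}\\&+C\{b_J(\alpha)+b_J(\alpha')+\mathfrak dL^{-a}\}.\end{aligned} \tag{14}$$
For large $n$, the constants $C$ in (13) and (14) do not depend on $\tau,s,R$.

(i) For the pilot check, $\mu_1(\tau)\asymp(M/n)^\alpha\ge n^{-1/2}$, while $J^{-2s}\le n^{-s}$ with $s>1/2$. Use (4), (7) and Markov's inequality. With probability tending to one, every term in (13) and (14) that involves neither $D$ nor $\mathfrak d$ is at most $n^{-\delta'}\{\mu_1(\tau)+\mu_1(\tau')\}$, simultaneously for all $\tau'$. The same is true of $|Q(e)-EQ(e)|$.

Since $L_n^{-a}\to0$ and $\mu_1(\tau')\le\mu_1(\tau)+\mathfrak d$, substituting (14) into (13) yields
$$\mathfrak d\le Cn^{-\delta'}\mu_1(\tau).$$
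Hence $|\alpha'-\alpha|\le Cn^{-\delta'}$ and $|c'-c|\le Cn^{-\delta'}\log n$.

(ii) On $U_n$, replacing $\alpha'$ by $\alpha$ changes $\sigma$, $b$ and $L^{-a}$ by factors $1+o(1)$. Substitute (13) into (14). For $L\ge L(\epsilon)$, the term $CL^{-a}\|D\|^2$ is at most $\epsilon\|D\|^2/2$. Finally, (4) gives $L^{-3\alpha/4}\sigma_M\le CL^{-\alpha/4}\sigma_J$. ∎

### 5.2 The upper bound in Theorem 1

Put
$$\theta_0(\alpha)=\frac{\alpha}{2s+(\alpha-1/2)_+},\qquad\theta_1(\alpha)=\frac{\alpha+\beta}{2s+\alpha+\beta}.$$
The difference $\theta_1-\theta_0$ has the sign of $\beta-\beta^*$. Let $J(\alpha')$ be the largest power of two not exceeding $n^{\min(\theta_0(\alpha'),\theta_1(\alpha'))}$. Give $\tau'$ the pilot check and the check
$$(s,\ J(\alpha'),\ L(1/4),\ \sqrt{2/\gamma},\ \gamma/2).$$
By (10), the test is valid.

On $U_n$, the cutoff $J(\alpha')$ takes at most two values. Each satisfies $J^{-2s}+\sigma_J+b_M\le Cr_n^2$. Proposition 6, (7) and Markov's inequality bound the acceptance probability by $Cr_n^2/\rho^2+o(1)$. ∎

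### 5.3 The upper bound in Theorem 2(a)

For $\alpha>1/2$, $s'=s+o(1)$ and $W=2\pi J$, a Riemann sum gives
$$\varsigma_J^2\sim\frac{2c^2W^k}{\pi n^{2\alpha}}\int_0^1(1-u^{2s})^2u^{k-1}du=\frac{16s^2c^2W^k}{\pi k(k+2s)(k+4s)n^{2\alpha}}.$$
Thus, if $W\sim W_n(z)$,
$$R^2W^{-2s}\sim\frac k{4s}\,z\varsigma_J,\qquad\rho_n(z)^2\sim\Big(1+\frac k{4s}\Big)z\varsigma_J. \tag{15}$$
For $\alpha=1/2$ and $J=n^{1/(4s)+o(1)}$, we have $\varsigma_J^2\sim2c^2\log J/(\pi n)$, and so $\rho_n(z)^2\sim z\varsigma_J$.

Define the grid
$$\mathcal J=\{\lceil e^{i/\log\log n}\rceil:i\in\mathbb N\}\cap[n^\delta,n^{1-\delta}].$$
Evaluate $W_n(z)$ in (3) at $\tau'$, with $k$ replaced by $\max(2\alpha'-1,1/\log n)$. Let $J(\tau')$ be $W_n(z)/2\pi$ rounded down to $\mathcal J$. Give $\tau'$ the pilot check and the check $(s,J(\tau'),L_n,\log n,\gamma)$. This test is valid.

Let $\alpha\ge1/2$ and $\beta>\beta^*$. On $U_n$, the cutoff takes at most two values, and their ratio tends to 1. We have $n^{-\alpha}=o(\sigma_J)$, so by (6) the two centred statistics differ by $o_P(\sigma_J)$.

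Both cutoffs are $n^{\theta_0+o(1)}$, and $\theta_0<\theta_1$. Hence $b_M=o(\sigma_J)$ and $\mathcal R=o_P(\sigma_J)$. If $\alpha=1/2$, also $J^{-2s}\asymp(n\log n)^{-1/2}=o(\sigma_J)$.

By Lemma 3 and Lyapunov's theorem,
$$\frac{Q(e)-EQ(e)}{\varsigma_J}\Rightarrow N(0,1),\qquad t(\tau')=(z_\gamma+o(1))\varsigma_J\ \text{ uniformly on }U_n.$$
The second statement is Lemma 3(iii) applied to $f^+_{\tau'}$. By Proposition 6, outside an event of vanishing probability, acceptance implies
$$\{Q(e)-EQ(e)\}/\varsigma_J\le z_\gamma-z+O(\epsilon)+o_P(1).$$
Letting $\epsilon\downarrow0$ gives $\liminf\operatorname{Pow}_n(\rho_n(z))\ge\Phi(z-z_\gamma)$. ∎

### 5.4 The adaptive test

Besides the pilot check, the list of $\tau'$ contains three items.

**(A)** All checks $(s',J,L_n,\log n,\gamma/(2N))$ with $J\in\mathcal J$ and $s'\in\{p-i/\log\log n:i=0,1,\dots\}\cap(1/2,p]$. Here $N=O(\log n\,(\log\log n)^2)$ is the number of these checks.

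**(B)** The check $(p,J,L(1/4),2/\sqrt\gamma,\gamma/4)$, where $J$ is the largest power of two not exceeding $n^{\beta/(\alpha'+\beta)}$.

**(C)** The following further conditions on $y=Y-\bar m$. For each $H$ of the form $P_J$ or $P_J-P_{J'}$, with $J'<J$ in $\mathcal J$,
$$\big|\|Hy\|_n^2-c'\operatorname{tr}(HG_{\alpha'})\big|<Kc'\operatorname{tr}(HG_{\alpha'+\beta})+\sigma_J(\alpha')\log^2n. \tag{16}$$
For these $H$, and also for $H=I-P_J$, let $H^\circ$ be the projection onto $H\mathcal P$. We require
$$\|H^\circ y\|_n^2<n^{-\alpha'}\log^4n. \tag{17}$$

Item (C) has $O(\log^3n)$ conditions. By (6) and Lemma 1(i), each fails for $(y,\tau')=(e,\tau)$ with probability $O(\log^{-4}n)$. Together with (10), this proves validity.

**Proof of Theorem 3(ii).** On $U_n$, the cutoff in (B) takes at most two values. For each, $b_M\le Cn^{-\alpha}$ and $\sigma_J\le Cr_n^2$. The condition $\beta\ge\beta^*$ gives $J^{-2s}\le Cn^{-\alpha}$. Conclude as in Section 5.2. ∎

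**Proof of the upper bound in Theorem 3(iii).** Put $z=(1+\epsilon)z_n$. Choose the check in (A) with $0\le s'-s=o(1)$ and $2\pi J\sim W_n(z)$.

Laurent and Massart [16, Lemma 1] prove that, for $a_i\ge0$ and independent standard normal $\xi_i$,
$$P\Big(\sum a_i(\xi_i^2-1)\ge2\|a\|_2\sqrt x+2\|a\|_\infty x\Big)\le e^{-x}.$$
Take $x=\log(2N/\gamma)\sim\log\log n$. With Lemma 3(iii), this gives $t(\tau')\le(1+o(1))z_n\varsigma_J$ on $U_n$. Also $|Q(e)-EQ(e)|+\mathcal R=O_P(\varsigma_J)$.

By (15), inequality (12), used with a sufficiently small constant in place of $\epsilon$, fails with probability tending to one. All estimates are uniform in $s\in S$. ∎

**Proof of Theorem 3(i).** With probability tending to one, the following all hold:

- the conclusion of Proposition 6(i);
- conditions (C) for $(e,\tau)$;
- $Z_H^2\le n^{-\alpha}\log^4n$ for all $H$ in (C).

We show that, for large $n$, the test rejects on this event.

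Otherwise, along a subsequence, there are alternatives and sample points in this event with an accepted pair $(\bar m,\tau')$. Passing to a further subsequence,
$$R^2W_*^{-2s}/\|D\|^2\to\theta<1/\Lambda .$$
Since $\beta<\beta^*$, for $J=O(W_*)$ both $\sigma_J$ and $n^{-\alpha}$ are smaller than $\|D\|^2$ by a power of $n$.

Let $\Xi_n$ be the probability measure that puts mass $|\langle D,\phi_j\rangle_n|^2/\|D\|_n^2$ at $2\pi|j|/W_*$, for $-n/2<j\le n/2$. Given a fixed interval $I$, round its endpoints to the grid $2\pi\mathcal J/W_*$, leaving $0$ and $\infty$ unchanged. This gives intervals $I_n\to I$ and projections $H$ in (C) with $\Xi_n(I_n)=\|HD\|_n^2/\|D\|_n^2$.

*Step 1: smoothness.* Suppose that $I$ is bounded away from zero. By (17), applied to $D+e$ and to $e$, we have $\|H^\circ D\|_n=o(\|D\|)$. The projection $H-H^\circ$ annihilates $\mathcal P$. Lemma 4(i) therefore gives
$$\|HD\|_n\le\|Hg^\circ\|_n+o(\|D\|).$$
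For finitely many disjoint intervals $I^i$ with left endpoints $u_i>0$, it follows that
$$\sum_iu_i^{2s}\,\Xi_n(I_n^i)\le\theta+o(1).$$
Thus $(\Xi_n)$ is tight. A subsequence converges to a probability measure $\Xi$ with $\int u^{2s}d\Xi\le\theta$.

*Step 2: band constraints.* Let $I$ be bounded; it may contain zero. Then
$$\|HD\|_n^2=\|H(D+e)\|_n^2-\|He\|_n^2+o(\|D\|^2).$$
Apply (16) to both terms. By Lemma 1(ii), the traces may be replaced by integrals. The error is $O(n^{-\alpha}\log^2n)$ for the exponents $\alpha$ and $\alpha'$. It is a factor $1+o(1)$ for $\alpha+\beta$ and $\alpha'+\beta$, which are at most $1+\beta<2$. By the definition of $W_*$,
$$\Big|\Xi_n(I_n)-\int_{I_n}l_n(u)u^{\alpha-1}du\Big|\le\theta\int_Iu^{\alpha+\beta-1}du+o(1), \tag{18}$$
where
$$l_n(u)=\frac{c(W_*/n)^\alpha}{\pi\|D\|^2}\Big(\frac{f_{\tau'}}{f_\tau}(W_*u/n)-1\Big).$$

The function $l_n$ is a linear combination of $1$ and $(u^{\alpha'-\alpha}-1)/(\alpha'-\alpha)$. The latter, read as $\log u$ if $\alpha'=\alpha$, converges to $\log u$. Applying (18) to $(1,2]$ and $(2,3]$ shows that the two coefficients are bounded. So, along a subsequence, $l_n\to l=l_0+l_1\log u$.

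Pass to the limit in (18) by dominated convergence. Then $\Xi$ has a density $v(u)u^{\alpha-1}$ with $|v-l|\le\theta u^\beta$. Step 1 now shows that $\theta>0$ and that $v/\theta$ is admissible. Since $\Xi$ has mass one, $1/\theta\le\Lambda$. This is a contradiction. ∎

## 6. Lower bounds

Fix $m_0\in\mathcal M$ and $\tau\in T$.

### 6.1 Known Gaussian noise

Let $e$ be Gaussian with covariance matrix $\Sigma=n\Gamma_{f_\tau}$. Fix a nonzero $\chi\in C_c^\infty(0,1)$ with $0\le\chi\le1$.

**Lemma 7.** Let $g$ be a real trigonometric polynomial with frequencies $J_0\le|j|\le n/4$. As $J_0\to\infty$, uniformly in $n$ and $g$:

(i) $(\chi g)^\top\Sigma^{-1}(\chi g)\le(1+o(1))\sum|g_j|^2/\nu_j$;

(ii) $|\chi g|_s\le(1+o(1))|g|_s$;

(iii) $\operatorname{dist}(m_0+\chi g,\mathcal M)^2\ge\|\chi g\|^2-o(\|g\|^2)$.

*Proof.* (i) For a vector $y$ write $\hat y(\lambda)=\sum y_te^{-it\lambda}$. Cauchy–Schwarz and Parseval give
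$$y^\top\Sigma^{-1}y\le\frac1{2\pi}\int|\hat y|^2/f_\tau .$$
Here $\widehat{\chi g}=\sum g_j\hat\chi(\cdot-\lambda_j)$. Two summations by parts give $|\hat\chi(\lambda)|\le Cn(1+n|\lambda|)^{-2}$ for $|\lambda|\le3\pi/2$.

Put $d=(1-\alpha)/2$ and write
$$|\lambda|^d\,\widehat{\chi g}=\sum|\lambda_j|^dg_j\hat\chi(\cdot-\lambda_j)+\text{remainder}.$$
Since $\chi\le1$, the sum has squared norm at most $c\sum|g_j|^2/\nu_j$ in $L^2(d\lambda/2\pi)$. The remainder vanishes if $\alpha=1$. Otherwise, since $||\lambda|^d-|\lambda_j|^d|\le|\lambda-\lambda_j|^d$, it is bounded by
$$Cn^{1-d}\sum|g_j|(1+|n\lambda-2\pi j|)^{-3/2}.$$
Its squared norm is therefore at most $Cn^\alpha\|g\|^2\le CJ_0^{\alpha-1}\sum|g_j|^2/\nu_j$.

(ii) For integers $i$ and $j\ne0$, we have $||i|^s-|j|^s|\le C|j|^{(s-1)_+}|i-j|^{s+1}$. The Fourier coefficients of $\chi$ decay rapidly, so Young's inequality gives $|\chi g|_s\le|g|_s+C|g|_{(s-1)_+}$.

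(iii) For $w\in\mathcal M-\mathcal M$, condition (2) gives
$$|\langle g,\chi w\rangle|\le\|g\|\,|\chi w|_1/J_0\le C\|g\|\|w\|/J_0 .$$
Expand $\|\chi g-w\|^2$ and minimize over $\|w\|$. ∎

From now on, take the coefficients $g_j$ in the real trigonometric basis. Let $X$ be the matrix mapping $(g_j)$ to the vector $\chi g$. Part (i) says that $X\operatorname{diag}(\nu_j')X^\top\le\Sigma$, with $\nu_j'=(1-o(1))\nu_j$. Hence $Y$ can be simulated from independent observations
$$x_j\sim N(g_j,\nu_j'),$$
by forming $m_0+Xx$ and adding independent Gaussian noise. It suffices to prove lower bounds in this sequence model. There we use Gaussian priors, following [4, 13].

**The lower bound in Theorem 2(a).** If $\alpha>1/2$, take $2\pi J\sim W_n(z)$ and $J_0=J/\log n$. If $\alpha=1/2$, take $J\sim n^{1/(4s)}$ and $J_0=\log n$. With $s'=s$, let the $g_j$ be independent $N(0,v_j)$, where
$$v_j=2z\kappa_j\nu_j^2/\varsigma_J\qquad(J_0\le|j|\le J).$$
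Put $h_j=v_j/\nu_j'$. Riemann sums as in Section 5.3 give
$$\tfrac12\sum h_j^2\sim z^2,\qquad\max h_j\to0,\qquad\sum v_j\sim\rho_n(z)^2,\qquad\max v_j=o\Big(\sum v_j\Big).$$
They also show that $\sum|2\pi j|^{2s}v_j$ tends to $R^2$ if $\alpha>1/2$, and to $0$ if $\alpha=1/2$. By Chebyshev's inequality, in probability,
$$\|g\|^2\sim\rho_n(z)^2,\qquad\|\chi g\|^2\sim\|\chi\|^2\rho_n(z)^2,\qquad|g|_s\le R+o(1).$$

Given $\epsilon'>0$, run this construction with $z'=(1+\epsilon')z$ in place of $z$, with a radius slightly below $R$, and with $\|\chi\|$ close to 1. By Lemma 7, $m_0+\chi g\in\mathcal H(\rho_n(z))$ with probability tending to one.

Under the null, the log likelihood ratio of the mixture is
$$\frac12\sum\Big\{\frac{h_j}{1+h_j}\xi_j^2-\log(1+h_j)\Big\}\Rightarrow N(-z'^2/2,\ z'^2),$$
where the $\xi_j$ are independent standard normal. The Neyman–Pearson lemma bounds the limiting power by $\Phi(z'-z_\gamma)$. Let $\epsilon'\downarrow0$. ∎

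**The lower bound in Theorem 3(iii).** Use the same priors, with $z=(1-\epsilon)z_n$ and $z'=(1-\epsilon/2)z_n$. By (3), we can choose $N\asymp\log n/\log\log n$ values of $s\in S$ whose bands $[J/\log n,J]$ are disjoint. The corresponding likelihood ratios $\mathcal L_i$ are independent under the null.

Under the $i$th mixture, $\log\mathcal L_i$ has mean $(1+o(1))(1-\epsilon/2)^2\log N$ and variance $O(\log N)$. Hence the truncated variables
$$\mathcal L_i\,1\{\mathcal L_i\le N^{1-\epsilon/2}\}$$
have null means tending to 1, uniformly in $i$. Their average has null variance at most $N^{-\epsilon/2}$. Therefore $N^{-1}\sum\mathcal L_i\to1$ in $L^1$, and the average power of a valid test is at most $\gamma+o(1)$. ∎

**The lower bound in Theorem 1 for $\beta\ge\beta^*$.** The lower bound in Theorem 2(a) did not use $\beta$. Taking $z$ small in it settles the case $\alpha\ge1/2$.

For $\alpha<1/2$, take $\Delta(x)=\epsilon'n^{-\alpha/2}\chi(x)\cos(2\pi J_0x)$, with $J_0$ a large constant. By Lemma 7, $m_0+\Delta\in\mathcal H(\|\Delta\|/2)$ for large $n$, and its Kullback–Leibler divergence from the null is at most $C\epsilon'^2$. Apply Pinsker's inequality. ∎

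### 6.2 Confounding

Let $\beta<\beta^*$. We construct a random misspecified trend under which the data have *exactly* a null distribution.

Take a nonzero admissible $v$, with its function $l$. Since $|l(u)|\le u^\beta$ for large $u$, we may truncate $v$ to $(0,U]$ with arbitrarily small loss in $\int vu^{\alpha-1}$. Multiply $v$ and $l$ by $1-\epsilon'$, for a small $\epsilon'>0$. Then
$$|v-l|\le(1-\epsilon')u^\beta,\qquad\int vu^{2s+\alpha-1}<1 .$$

**Matching the spectra.** Put $u=n|\lambda|/W_*$ and $\epsilon_n=2K(W_*/n)^\beta$. Define $\tau'$ by $f_{\tau'}=f_\tau e^{\epsilon_nl}$. Then $\tau'\to\tau$. So $\tau'\in T$ for large $n$ if $\tau$ is interior, and $\tau'=\tau$ if $l=0$. Set
$$h=f_\tau\,(e^{\epsilon_nl}-1-\epsilon_nl+\epsilon_nv)\,1_{\{u\le U\}}\ge0,\qquad\vartheta=\frac{h+f_\tau-f_{\tau'}}{f_\tau+f_{\tau'}}.$$

For $u\le U$ we have $\vartheta=\epsilon_n(v-l)/(1+e^{\epsilon_nl})$, and $l\ge-U^\beta$. For $u>U$ we have $\vartheta=-\tanh(\epsilon_nl/2)$. Since $\epsilon_nu^\beta/2=K|\lambda|^\beta$, in both cases
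$$|\vartheta|\le\min(1,K|\lambda|^\beta)$$
for large $n$. Moreover,
$$f_\tau(1-\vartheta)+h=f_{\tau'}(1+\vartheta). \tag{19}$$

Let $\Delta$ be the smooth stationary Gaussian process on $\mathbb R$ with covariance function $x\mapsto(2\pi)^{-1}\int h(\lambda)e^{in\lambda x}d\lambda$. Let $e\in\mathcal E(\tau)$ be independent Gaussian noise with spectral density $f_\tau(1-\vartheta)$. By (19), the sequence $\Delta(t/n)+e_t$ has a law in $\mathcal E(\tau')$. Every valid test therefore has average power at most $\gamma+o(1)$ against $m_0+\Delta$. It remains to show that $m_0+\Delta$ lies in the alternative.

**Distance from the null.** Put $V=R^2W_*^{-2s}$. In the variable $u$, the spectral measure of $\Delta$ is $Vv_n(u)u^{\alpha-1}du$ on $(0,U]$, where
$$v_n=\frac h{\epsilon_nf_\tau}\to v,\qquad v_n\le Cu^{-\alpha/2}.$$
Split this measure at $u=1/W_*$, as in Lemma 1(i). The covariance operator of $\Delta$ on $L^2[0,1]$ then has norm at most $CVW_*^{-\alpha/2}$. Hence $\|\Delta\|^2/V\to\int vu^{\alpha-1}$ in probability.

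Apply (11) to $\xi(w)=\langle\Delta,w\rangle$. This gives
$$\operatorname{dist}(m_0+\Delta,\mathcal M)^2=\|\Delta\|^2-o_P(V).$$

**Smoothness.** Let $\bar s=\lceil s\rceil\le p$. Subtract from $\Delta$ a polynomial of degree at most $\bar s$, chosen so that the difference $g$ has equal derivatives at 0 and 1 of all orders below $\bar s$. Then
$$|g|_s^2=\sum_{j\ne0}|2\pi j|^{2s-2\bar s}\,|(\Delta^{(\bar s)})_j|^2. \tag{20}$$
In the expectation of (20), the frequency $\omega=W_*u$ has weight
$$\omega^{2\bar s}\sum_{j\ne0}|2\pi j|^{2s-2\bar s}\,\frac{\sin^2(\omega/2)}{(\omega/2-\pi j)^2}.$$
The fractions sum to one over $j\in\mathbb Z$, and $-2<2s-2\bar s\le0$. So this weight is locally bounded and asymptotic to $\omega^{2s}$. The terms with $|2\pi j|\le\omega/2$ contribute $o(\omega^{2s})$.

By dominated convergence,
$$E|g|_s^2\to R^2\int vu^{2s+\alpha-1}<R^2,$$
and the terms of (20) with $|j|\le W_*/\log n$ have total mean $o(1)$. The remaining terms form a nonnegative Gaussian quadratic form with bounded mean. Its largest eigenvalue is $O(W_*^{-\alpha/2}\log^2n)$, so its variance tends to zero. Thus $\Delta\in\mathcal S(s,R)$ with probability tending to one.

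Taking $v$ nearly optimal proves the lower bound in Theorem 2(b). Taking $l=0$ proves the lower bound in Theorem 1 for $\beta<\beta^*$ and every $\tau\in T$. This completes the proofs of Theorems 1–3. ∎

## 7. The Gao–Wang–Yin statistic for $\alpha\le1/2$

Lemma 2 also answers the question in [6, Remark 2.1(ii)], for linear models and compactly supported kernels. A related dichotomy is known for long-run variance estimators [1].

In this section, replace (1) by $\operatorname{Cov}(e_0,e_j)\sim c_1j^{-\alpha}$, with $c_1>0$. Let $m$ lie in a finite-dimensional space $\mathcal M\subset C[0,1]$, with $L^2$ projection $\Pi$. Let $\hat e_t$ be the least squares residuals. Let $\mathsf K$ be a continuous, symmetric, compactly supported probability density, and let $h\to0$ with $nh\to\infty$. The statistic of [6] is
$$\hat M_n=\sum_{t\ne t'}\mathsf K\Big(\frac{t-t'}{nh}\Big)\hat e_t\hat e_{t'}.$$

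**Proposition 8.** If $\alpha=1/2$, then
$$\frac{\hat M_n-E\hat M_n}{2c_1n^{3/2}h\sqrt{\log(1/h)}}\Rightarrow N(0,1).$$
If $\alpha<1/2$, then
$$\frac{\hat M_n-E\hat M_n}{n^{2-\alpha}h}\Rightarrow\sum_ia_i(\xi_i^2-1).$$
Here the $\xi_i$ are independent standard normal. The $a_i$ are the eigenvalues of $(I-\Pi)\mathcal C(I-\Pi)$, where $\mathcal C$ is the operator on $L^2[0,1]$ with kernel $c_1|x-y|^{-\alpha}$. For $\mathcal M=\{0\}$ this is a Rosenblatt law [3].

*Proof.* Let $H_0$ have off-diagonal entries $\mathsf K((t-t')/nh)/nh$ and zero diagonal. Let $\Pi_n$ be the least squares projection. Then
$$\hat M_n=n^2h\langle e,He\rangle_n,\qquad H=(I-\Pi_n)H_0(I-\Pi_n).$$
Bounding row sums gives $\|H\|\le C$ and $\|\Gamma_f\|\le Cn^{-\alpha}$. Also $\sum B_{kk}^2\le C\sum\|\psi^k\|_n^4\le C/n$. The proof of Lemma 2 uses (1) only through $Ee_0^2\le C$. At both stated scales it therefore lets us assume that $e$ is Gaussian.

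Let $\alpha<1/2$, and identify vectors with step functions. By dominated convergence, $n^\alpha\Gamma_f\to\mathcal C$ in Hilbert–Schmidt norm. Also $H\to I-\Pi$ strongly. Hence $n^\alpha H\Gamma_f\to(I-\Pi)\mathcal C$ in Hilbert–Schmidt norm. The cumulants
$$2^{r-1}(r-1)!\operatorname{tr}\{(n^\alpha H\Gamma_f)^r\},\qquad r\ge2,$$
thus converge to those of the stated law, which is determined by its moments.

Let $\alpha=1/2$. The entries of $nH_0\Gamma_f$ are $O((|t-t'|+nh)^{-1/2})$. They are asymptotic to $c_1|t-t'|^{-1/2}$ when $|t-t'|/(nh)\to\infty$ and $t$ is at distance at least $Cnh$ from the endpoints. Summing gives
$$\operatorname{tr}\{(H_0\Gamma_f)^2\}\sim2c_1^2n^{-1}\log(1/h).$$
The matrix $H-H_0$ has bounded rank and norm, so it is negligible at this scale. Each eigenvalue of $H_0\Gamma_f$ is $O(n^{-1/2})$, so Lyapunov's theorem applies. ∎
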